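\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{fact}{Fact}
\newtheorem{thm}[fact]{Theorem}
\newtheorem{lemma}[fact]{Lemma}
\newtheorem{prop}[fact]{Proposition}
\newtheorem{defini}[fact]{Definition}

\newcommand{\val}[1]{\|#1\|}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\conc}{{}^{\frown}}

\title{Majority votes for infinite computations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carl and Schlicht asked whether an infinite time machine can compute a noncomputable real from each oracle in a set of positive measure, or in a nonmeager set. They showed that $ZFC$ does not decide this for ordinal Turing machines, and that it is impossible for various other machines. We give a simpler proof, which treats measure and category together. The positive results come from a majority vote on the configurations of the machine. The two counterexamples with ordinal parameters come from a single forcing.
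\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Turing machine cannot produce a given noncomputable real by tossing coins \cite{LMSS,Sa1}. The classical proof is a majority vote: one passes to a basic open set in which most oracles give the right answer, and waits until enough of them agree. A transfinite computation may read its entire oracle, so its votes cannot be counted by inspecting finite strings. Carl and Schlicht \cite{CS1} investigated what remains of the theorem for ordinal Turing machines ($OTM$s), infinite time Turing machines ($ITTM$s), unresetting and resetting infinite time register machines ($wITRM$s, $ITRM$s) and $\alpha$-Turing machines. We prove their results in the following form.

Throughout, \emph{small} has one of two fixed meanings, null or meager, and \emph{almost all} means all outside a small set. A real is \emph{generic} over a model if it avoids all small Borel sets coded there, i.e.\ if it is random or Cohen, respectively.

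\begin{thm}\label{main}
Suppose that $x$ is a real and $A$ is a set of reals which is not small.
\begin{enumerate}
\item Suppose that for every real $a$ there is a generic real over $L[a]$, and that $A$ is measurable (respectively, has the property of Baire). If $x$ is $OTM$-computable from every $y\in A$, then $x$ is $OTM$-computable. This holds both with and without ordinal parameters.

Without parameters, the implication fails in $L$ for a co-countable set $A$. With parameters, it fails in a generic extension of $L$ for a comeager Borel set $A$ of measure $1$. Hence each version is independent of $ZFC$.
\item If $x$ is $ITTM$-writable (eventually writable, accidentally writable) from every $y\in A$, then it is writable (eventually writable, accidentally writable).
\item If $x$ is $wITRM$-computable ($ITRM$-computable) from every $y\in A$, then it is $wITRM$-computable ($ITRM$-computable).
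\item If $\alpha>\omega$ is countable and admissible and $x$ is $\alpha$-computable from every $y\in A$, then it is $\alpha$-computable.
\end{enumerate}
\end{thm}

This is slightly more than is proved in \cite{CS1}. There the measure case of (4) is obtained for an unbounded set of admissibles, and the measure case of (2) is left open. The latter was settled in \cite{CS2}; see \cite{AM} for further developments.

The proofs in \cite{CS1} use forcing over provident sets, mutual genericity, the preservation of Welch's ordinals $\lambda,\zeta,\Sigma$, and theorems of Sacks and Kechris on the measure of $\Pi^1_1$ and $\Sigma^1_2$ sets. The proof in \cite{CS2} develops a version of random forcing over admissible sets. We replace these tools by one observation: the strings at which an event has a majority can be found by recursion on the description of the event. Since we apply this directly to configurations of machines, no forcing over weak set theories is needed. For the counterexamples with parameters, \cite{CS1} uses two minimal forcings, one for measure (after Judah and Shelah \cite{JS} and Goldstern) and one for category (by Gray's theorem \cite{Gr}). We use one forcing for both, and prove its minimality.

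Several ideas are borrowed. Computing the measure of a set by recursion on a code goes back to Sacks \cite{Sa2} and is also used in \cite[Section 2]{CS2}. The counterexample in $L$ is that of \cite{CS1}. Lemma \ref{loop} is a Boolean-valued form of Welch's looping argument \cite{We}. Lemma \ref{omega1} is due to Sacks \cite{Sa2} and Thomason \cite{Th}, and we prove it by the usual boundedness argument. The sources of the forcing are described in Section \ref{parameters}. Apart from textbook material \cite{Ba,Je}, we quote only the standard results on the strength and running times of the machines in Facts \ref{factOTM}, \ref{factITTM} and \ref{factITRM}. None of these involves measure or category.

\section{Majority votes}

Reals are elements of ${}^{\omega}2$, and $\mu$ is Lebesgue measure. For a finite binary string $s$, let $N_s$ be the set of reals extending $s$. Let $\mathbb{B}$ be the algebra of Borel sets modulo small sets. It is complete, and every meet is the meet of a countable subfamily. We identify Borel sets with their classes.

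\begin{defini}
An element $b\in\mathbb{B}$ \emph{wins at $s$} if $\mu(b\cap N_s)\geq\frac23\mu(N_s)$ in the case of measure, and if $b$ is comeager in $N_s$ in the case of category. Let $D(b)$ be the set of strings at which $b$ wins.
\end{defini}

\begin{lemma}\label{votes}
\begin{enumerate}
\item Every $b\neq0$ wins at some string.
\item If $b$ wins at $s$, then every $c\geq b$ wins at $s$, and no $c$ disjoint from $b$ does.
\item If all members of a downwards directed family win at $s$, then so does its meet.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim holds by the Lebesgue density theorem or the property of Baire. The second holds since $\frac23+\frac23>1$ and $N_s$ is not meager. For the third, note that the meet is the intersection of a decreasing $\omega$-sequence from the family.
\end{proof}

A \emph{code} is a propositional formula built from the atoms ``$y(n)=1$'' by negations and conjunctions over arbitrary sets. Disjunctions are abbreviations. Interpreting the connectives in $\mathbb{B}$ gives each code $\varphi$ a value $\val{\varphi}$. If $\varphi$ is hereditarily countable, then $\val{\varphi}$ is simply the Borel set of reals $y$ satisfying $\varphi$.

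Uncountable codes are needed only for $OTM$s. If $y$ is generic over an inner model $M$ of $ZFC$, then the Borel sets containing $y$ induce an ultrafilter on $\mathbb{B}^M$ which respects all meets in $M$ \cite[Chapter 26]{Je}. By induction on codes $\varphi\in M$, we obtain
\begin{equation}\label{truth}
y\text{ satisfies }\varphi\iff\val{\varphi}^M\text{ belongs to this ultrafilter.}
\end{equation}
In particular, a code which is not satisfied by any real in any generic extension has value $0$.

All admissible sets are assumed to contain $\omega$. Call a class function \emph{effective} if admissible sets are closed under it and a single parameter-free $\Sigma_1$ formula defines it in $V$ and in every admissible set. Such a function is then uniformly $\Delta_1$ over $L_\theta$ whenever $\theta$ is admissible, a limit of admissibles, or $Ord$. Effective functions are closed under composition and, by the $\Sigma$-recursion theorem \cite[Section I.6]{Ba}, under recursion.

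\begin{lemma}\label{count}
The function $\varphi\mapsto D(\val{\varphi})$ is effective.
\end{lemma}

\begin{proof}
We first show that $D(\neg b_1)$ and $D(b_1\wedge\dots\wedge b_k)$ are uniformly arithmetical in $D(b_1),\dots,D(b_k)$. For category, the first set consists of the strings with no extension in $D(b_1)$, and the second is $\bigcap_iD(b_i)$.

For measure, let $b$ be a Boolean combination of $b_1,\dots,b_k$, and let $E$ be the same combination of the sets $D(b_i)$. By the density theorem, for almost all $y$ the truth value of $y\res n\in D(b_i)$ is eventually that of $y\in b_i$. By dominated convergence,
\[
\frac{\mu(b\cap N_s)}{\mu(N_s)}=\lim_{n\to\infty}2^{-n}\,\bigl|\{t\in{}^n2\mid s\conc t\in E\}\bigr|.
\]
So $D(b)$ is arithmetical in $E$.

In both cases, Lemma \ref{votes} shows that an arbitrary meet wins at $s$ if and only if all its finite submeets do. As $D(\val{\varphi})$ is uniformly computable for atoms $\varphi$, these clauses define the function by recursion on codes.
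\end{proof}

A \emph{basic statement} about a configuration specifies the state or program line, the position of a head, or the content of one cell or register. We agree that a machine which has halted keeps its configuration forever, and that a $wITRM$ whose computation becomes undefined stays in a special non-halting state.

\begin{lemma}\label{codes}
For each of our machine types there is an effective function which, given a program $P$ with its ordinal parameters (if any), an input $n$, an ordinal $\gamma$ and a basic statement $e$, returns a code satisfied by exactly those $y$ for which $e$ holds at time $\gamma$ in the computation $P^y(n)$.
\end{lemma}

\begin{proof}
We use recursion on $\gamma$. At time $0$, each basic statement is constant, an atom or a negated atom. At time $\gamma$ no head has passed position $\gamma$, so the cells beyond it have their initial contents. The successor and limit rules express each of the remaining basic statements in terms of the oracle and of basic statements at earlier times, using connectives and quantifiers over ordinals $\leq\max(\gamma,\omega)$. Replace these quantifiers by conjunctions and disjunctions. For instance, if $\psi_\delta$ says that a certain cell contains $1$ at time $\delta$, then the limit inferior rule gives $\psi_\gamma=\bigvee_{\beta<\gamma}\bigwedge_{\beta\leq\delta<\gamma}\psi_\delta$.
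\end{proof}

We say that $P$ \emph{computes $x$ from $y$} if $P^y(n)$ halts with output $x(n)$ for every $n$. Given $P$, let $\varphi_{n,i,\gamma}$ be the code for ``$P^y(n)$ has halted by time $\gamma$ with output $i$''.

\begin{prop}\label{majority}
Suppose that $\alpha>\omega$ is admissible or $\alpha=Ord$, that $P$ is a program with a finite set $p\subseteq\alpha$ of parameters, and that $x$ is a real with
\[
b:=\bigwedge_{n\in\omega}\ \bigvee_{\gamma<\alpha}\val{\varphi_{n,x(n),\gamma}}\neq0.
\]
Then $x$ is $\Delta_1$-definable over $L_\alpha$ from $p$.
\end{prop}

\begin{proof}
Suppose that $b$ wins at $s$. We claim that for $i\in\{0,1\}$,
\[
x(n)=i\iff\exists\gamma<\alpha\ \ s\notin D(\val{\neg\varphi_{n,i,\gamma}}).
\]
No computation, in any generic extension, has two outputs. So if $x(n)\neq i$, then every $\val{\neg\varphi_{n,i,\gamma}}$ lies above $b$ and wins at $s$. If $x(n)=i$, then these values form a decreasing chain whose meet is disjoint from $b$, so they cannot all win at $s$. This proves the claim. Its right side is $\Sigma_1$ over $L_\alpha$ in $p$ by Lemmas \ref{count} and \ref{codes}.
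\end{proof}

\section{Ordinal Turing machines}

An $\alpha$-Turing machine has tape length $\alpha$, runs for fewer than $\alpha$ steps, and forms inferior limits at limit times. An $OTM$ is the case $\alpha=Ord$.

\begin{fact}[Koepke, Seyfferth \cite{Ko1,KS}; see also \cite{Ca3}]\label{factOTM}
Suppose that $\alpha>\omega$ is admissible or $\alpha=Ord$. A real which is $\Delta_1$-definable over $L_\alpha$ from a finite set $p\subseteq\alpha$ is $\alpha$-computable with parameters $p$. For $OTM$s this relativizes to any oracle $y$, and the reals computable from $y$ with ordinal parameters are exactly those in $L[y]$.
\end{fact}

No parameters besides $p$ are needed here, since the machine can evaluate bounded formulas and search $L_\alpha$ for a witness to $x(n)=0$ or to $x(n)=1$.

One argument gives the positive part of Theorem \ref{main}(1) with and without parameters.

\begin{thm}\label{OTMpositive}
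Suppose that for every real $a$ there is a generic real over $L[a]$, and that $A$ contains a Borel set which is not small. If $x$ is $OTM$-computable with (without) parameters from every $y\in A$, then $x$ is $OTM$-computable with (without) parameters.
\end{thm}

\begin{proof}
We can assume that $A$ is Borel. Let $M=L[a]$, where $a$ codes both $A$ and $x$. The closure of $A$ under finite changes is a Borel set coded in $M$, and its complement is small by the zero-one law. So it contains a generic real over $M$. Finite changes preserve genericity, and hence some $y\in A$ is generic over $M$.

Suppose that $P$ with parameters $p$ computes $x$ from $y$, and let $\gamma$ bound the halting times. The code $\bigwedge_n\varphi_{n,x(n),\gamma}$ belongs to $M$ and is satisfied by $y$, so its value in $M$ is nonzero by \eqref{truth}. By Proposition \ref{majority}, applied in $M$, the real $x$ is $\Delta_1$ over $L$ in $p$. Hence it is computable with the same parameters $p$.
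\end{proof}

The hypothesis is consistent. Indeed, $L[a]$ has at most $\aleph_1$ reals, and under $MA_{\aleph_1}$ a union of $\aleph_1$ small sets is small \cite[Chapter 26]{Je}. It remains to find the counterexamples.

\subsection{Computations without parameters}

\begin{thm}\label{inL}
If $V=L$, then some real is $OTM$-computable without parameters from all but countably many oracles, but not from the empty oracle.
\end{thm}

\begin{proof}
Let $h$ be the halting problem for $OTM$s without parameters and oracle. It is not computable, by diagonalization. The halting times of these programs are countable by condensation, so their supremum $\eta$ is countable. Suppose that $y\notin L_\eta$. There are ordinals $\beta$ with $y\in L_\beta$, and each of them exceeds $\eta$. Hence, for any such $\beta$, a program halts if and only if it halts before time $\beta$. Thus $h$ is $\Delta_1$ in $y$, and so it is computable from $y$.
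\end{proof}

\subsection{Computations with ordinal parameters}\label{parameters}

We use Laver forcing with a co-ideal (see \cite{Gro,GNR}), for a variant of Solecki's ideal on the clopen sets \cite{So}. Lemma \ref{pure} is folklore for such forcings. Attaching ground model reals to the nodes of a tree, as in Lemma \ref{minimal}, is a familiar device for Laver forcing; for earlier minimality results see \cite{Gr,Gro,JS}.

We work in $L$. A family of clopen sets is an \emph{$\omega$-cover} if every finite set of reals is contained in one of its members. Every $\omega$-cover $X$ has the following properties.
\begin{enumerate}
\item[(a)] If $X$ is split into finitely many pieces, then some piece is an $\omega$-cover. Otherwise, take the union of the finite sets witnessing the failures. Hence there is an ultrafilter on $X$ consisting of $\omega$-covers.
\item[(b)] For every real $z$, the family $\{U\in X\mid z\in U\}$ is an $\omega$-cover.
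\item[(c)] For every $j$ there is a finite $X'\subseteq X$ such that each set of at most $j$ reals is contained in a member of $X'$. This holds since the open sets $U^j$, $U\in X$, cover the compact space $({}^{\omega}2)^j$.
\end{enumerate}

\begin{defini}
The conditions of $\mathbb{P}$ are trees $T$ of finite sequences $(U_0,\dots,U_{n-1})$ of clopen sets with $\mu(U_i)<2^{-i}$. We require that $T$ has a node $r$, its \emph{stem}, which is comparable with all nodes, and that $\{U\mid t\conc U\in T\}$ is an $\omega$-cover for every $t\in T$ extending $r$. Smaller trees are stronger. Let $T_t$ be the subtree of nodes comparable with $t$.
\end{defini}

The full tree is a condition, and $\mathbb{P}$ adds an infinite branch $g$ through all trees in the generic filter.

\begin{lemma}\label{pure}
For every condition $T$ and sentence $\sigma$, some condition $S\subseteq T$ with the same stem decides $\sigma$.
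\end{lemma}

\begin{proof}
Call a node $t$ extending the stem \emph{good} if some condition $S\subseteq T$ with stem $t$ decides $\sigma$, and \emph{bad} otherwise. Suppose that the sets $U$ with $t\conc U$ good form an $\omega$-cover. By (a), we can pass to an $\omega$-cover on which the witnessing trees decide $\sigma$ in the same way. The union of these trees shows that $t$ is good.

So if $t$ is bad, then by (a) the sets $U$ with $t\conc U$ bad form an $\omega$-cover. If the stem were bad, we would obtain a condition below $T$ all of whose nodes from the stem on are bad. But some extension of it decides $\sigma$, and the stem of that extension is good.
\end{proof}

\begin{lemma}\label{minimal}
If $y$ is a nonconstructible real in a $\mathbb{P}$-generic extension of $L$, then $g\in L[y]$.
\end{lemma}

\begin{proof}
Let $\dot y$ be a name for a real and $T$ a condition with stem $r$. We find $R\subseteq T$ forcing that $\dot y\in L$ or $g\in L[\dot y]$.

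For $n=|r|,|r|+1,\dots$ in turn, use Lemma \ref{pure} to shrink the tree above each node of length $n$ so as to decide $\dot y\res n$. Step $n$ removes no nodes of length $\leq n$. The result is therefore a condition $S$ such that $S_t$ decides $\dot y\res|t|$ for all $t\in S$ extending $r$.

For each such $t$, fix an ultrafilter $\mathcal{U}_t$ on $\{U\mid t\conc U\in S\}$ consisting of $\omega$-covers, and define a real $y_t$ as follows. If $n<|t|$, let $y_t(n)$ be the value of $\dot y(n)$ forced by $S_t$. For $|t|\leq n$, by downward recursion on $|t|$, let $y_t(n)$ be the $\mathcal{U}_t$-limit of the bits $y_{t\conc U}(n)$. Then for every $m$, the family
\[
X(t,m)=\{U\mid t\conc U\in S,\ y_{t\conc U}\res m=y_t\res m\}
\]
belongs to $\mathcal{U}_t$, and so it is an $\omega$-cover.

We now build finite sets of nodes $\{r\}=F_0\subseteq F_1\subseteq\cdots$ and numbers $m_0<m_1<\cdots$. Given $F_j$, choose $m_j$ so large that distinct elements of $Y_j=\{y_t\mid t\in F_j\}$ differ below $m_j$. Pick a node $u_j\in F_j$ and a finite $X'\subseteq X(u_j,m_j)$ as in (c) for $j$, and let
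\[
F_{j+1}=F_j\cup\{u_j\conc U\mid U\in X'\}.
\]
We arrange that every node in $\bigcup_jF_j$ is picked infinitely often. Then $\bigcup_jF_j$, together with the initial segments of $r$, is a condition $R\subseteq S$. The whole construction lies in $L$.

Suppose that $R$ is in the generic filter and that $y\notin L$ is the value of $\dot y$. Let $t_j$ be the longest initial segment of $g$ in $F_j$. Each longer initial segment $t\conc U$ of $g$ was added at a step $i\geq j$, so $y_{t\conc U}\res m_j=y_t\res m_j$. Since $y_t\res|t|=y\res|t|$ along $g$, it follows that
\[
y_{t_j}\res m_j=y\res m_j.
\]
This equation singles out $y_{t_j}$ among the elements of $Y_j$. Hence the set $J=\{j\mid y_{t_j}\neq y_{t_{j+1}}\}$ is in $L[y]$. It is infinite, since the constructible reals $y_{t_j}$ converge to $y\notin L$. For $j\in J$ we have $t_{j+1}\in F_{j+1}\setminus F_j$, so $u_j$ is the immediate predecessor of $t_{j+1}$. Thus $g=\bigcup_{j\in J}u_j\in L[y]$.
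\end{proof}

\begin{thm}\label{extension}
In a $\mathbb{P}$-generic extension of $L$, there are a real $x\notin L$ and a comeager $G_\delta$ set $A$ of measure $1$ such that $x\in L[y]$ for all $y\in A$.
\end{thm}

\begin{proof}
Let $A$ be the complement of $\bigcup_m\bigcap_{n\geq m}g(n)$. Each of these intersections is closed and null, and hence nowhere dense. So $A$ is a comeager $G_\delta$ set of measure $1$.

Given a real $z\in L$, any condition can be shrunk by (b) so that all clopen sets occurring after the stem contain $z$. By density, $A\cap L=\emptyset$. It follows that $g\notin L$, since otherwise $A\cap L$ would have measure $1$ in $L$. By Lemma \ref{minimal}, a real $x$ coding $g$ is as required.
\end{proof}

By Fact \ref{factOTM}, this completes the proof of Theorem \ref{main}(1).

\section{Infinite time Turing machines}

An $ITTM$ has tapes of length $\omega$ and runs through the ordinals \cite{HL}. At limit times it enters a fixed limit state, the head returns to the first cell, and each cell takes the limit inferior of its earlier contents. For the limit superior rule, exchange $0$ and $1$ in the proof of Lemma \ref{loop}. We need the following fact only for the empty oracle.

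\begin{fact}[Hamkins, Lewis, Welch \cite{HL,We}]\label{factITTM}
There are countable limits of admissibles $\lambda<\zeta<\Sigma$ with $L_\lambda\prec_{\Sigma_1}L_\zeta\prec_{\Sigma_2}L_\Sigma$ such that the writable, eventually writable and accidentally writable reals are those in $L_\lambda$, $L_\zeta$ and $L_\Sigma$, respectively.
\end{fact}

\begin{lemma}\label{loop}
For every program $P$ and almost all $y$, the computation $P^y$ either halts before time $\zeta$ or repeats its course on $[\zeta,\Sigma)$ forever.
\end{lemma}

\begin{proof}
Let $e$ state that a given cell contains $1$, or that the machine has halted. Let $b(\gamma,\delta)$ be the set of oracles for which $e$ holds throughout $[\gamma,\delta)$. For $\theta\in\{\zeta,\Sigma\}$ and $\gamma<\theta$, Lemma \ref{votes} gives
\[
b(\gamma,\theta)\text{ wins at }s\iff L_\theta\models\pi(\gamma,s),
\]
where $\pi(\gamma,s)$ is the statement $\forall\delta>\gamma\ s\in D(b(\gamma,\delta))$. It is $\Pi_1$ by Lemmas \ref{count} and \ref{codes}. We claim that in $\mathbb{B}$,
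\[
b(\gamma,\zeta)\leq b(\gamma,\Sigma)\ \text{ for }\gamma<\zeta,
\qquad
b(\gamma,\Sigma)\leq\bigvee_{\beta<\zeta}b(\beta,\zeta)\ \text{ for }\gamma<\Sigma.
\]
If one of these inequalities fails, choose $s$ at which the difference wins. Then the left side wins at $s$ and the right side does not. In the first case, $\pi(\gamma,s)$ holds in $L_\zeta$ but not in $L_\Sigma$. In the second, $\exists\beta\,\pi(\beta,s)$ holds in $L_\Sigma$ but not in $L_\zeta$. Both contradict $L_\zeta\prec_{\Sigma_2}L_\Sigma$.

There are countably many $e$ and $\gamma$, so almost all $y$ have the following two properties for every $e$. If $e$ holds on a final segment of $\zeta$, then it continues to hold up to $\Sigma$. If $e$ holds on a final segment of $\Sigma$, then it holds on a final segment of $\zeta$.

Take such a $y$ for which $P^y$ does not halt before $\zeta$. Then it does not halt before $\Sigma$, the configurations at $\zeta$ and $\Sigma$ agree, and the cells which contain $1$ at time $\zeta$ do so throughout $[\zeta,\Sigma)$. So this part of the computation is repeated. At a limit of repetitions, these cells still contain $1$, and all others have contained $0$ cofinally often. Hence the same configuration occurs again, and the repetition never ends.
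\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
There are only countably many programs. So we can assume that a single program $P$ works for all $y\in A$, and that Lemma \ref{loop} applies to all $y\in A$.

Let $v(s,\gamma)$ be the real whose $n$th bit is $1$ if and only if the event ``output cell $n$ contains $1$ at time $\gamma$'' wins at $s$. The function $v$ is effective. If the output at time $\gamma$ is $x$ on a Borel set which wins at $s$, then $v(s,\gamma)=x$ by Lemma \ref{votes}. For $\theta\in\{\lambda,\zeta,\Sigma\}$, we can therefore conclude that $x\in L_\theta$ as soon as there is some $\gamma<\theta$ such that the Borel set of oracles with output $x$ at time $\gamma$ is not small.

Suppose that $P$ accidentally writes $x$. For each $y\in A$, the real $x$ appears before time $\Sigma$. Since $\Sigma$ is countable, there is a $\gamma<\Sigma$ as above, and $x\in L_\Sigma$.

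Suppose that $P$ eventually writes $x$. The set of oracles with output $x$ throughout $[\zeta,\Sigma)$ contains $A$, so it wins at some $s$. Then $v(s,\delta)=x$ for all $\delta\in[\zeta,\Sigma)$, and
\[
L_\Sigma\models\exists\gamma\ \forall\delta\geq\gamma\ \ v(s,\delta)=v(s,\gamma).
\]
By $\Sigma_2$-elementarity, this statement has a witness $\gamma<\zeta$. Hence $x=v(s,\zeta)=v(s,\gamma)\in L_\zeta$.

Suppose that $P$ writes $x$. For some $\delta<\zeta$, the set $B$ of oracles for which $P$ halts by time $\delta$ with output $x$ is not small. Let $B$ win at $s$. Then $L_\zeta$ satisfies the $\Sigma_1$ statement that for some $\gamma$, the event ``$P$ has halted by time $\gamma$'' wins at $s$. So there is such a $\gamma<\lambda$. The intersection of this event with $B$ is not small, and on it the output at time $\gamma$ is $x$. Hence $x\in L_\lambda$.
\end{proof}

\section{Infinite time register machines}

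These machines have finitely many registers, each holding a natural number, and form inferior limits at limit times. If such a limit is infinite, a $wITRM$ computation becomes undefined, while an $ITRM$ resets the register to $0$. Let $\omega_k^{CK,y}$ denote the $k$th $y$-admissible ordinal above $\omega$. Recall that $\omega_1^{CK,y}$ is the least ordinal which is not the type of a wellorder recursive in $y$.

\begin{fact}[Koepke \cite{Ko2,Ko3}; for oracles see \cite{Ca1,Ca2}]\label{factITRM}
The reals in $L_{\omega_1^{CK}}$ are $wITRM$-computable, and those in $L_{\omega_\omega^{CK}}$ are $ITRM$-computable. A halting computation with oracle $y$ has length less than $\omega_1^{CK,y}$ on a $wITRM$, and less than $\omega_{k+1}^{CK,y}$ on an $ITRM$ with $k$ registers.
\end{fact}

\begin{lemma}\label{omega1}
For every real $c$, almost all $y$ satisfy $\omega_1^{CK,c\oplus y}=\omega_1^{CK,c}$.
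\end{lemma}

\begin{proof}
Let $\alpha=\omega_1^{CK,c}$. Fix $n\in\omega$ and an index for a relation $<_y$ on $\omega$ which is recursively enumerable in $c\oplus y$. A number $k$ has rank $\leq\gamma$ if every $l<_yk$ has rank $\leq\delta$ for some $\delta<\gamma$. This recursion provides codes for the statements ``$k$ has rank $\leq\gamma$'', effectively from $c$. As there are countably many indices and numbers $n$, it suffices to show that the Borel set $B$ of those $y$ for which $n$ has rank exactly $\alpha$ is small.

Otherwise $B$ wins at some $s$. In the case of measure, the density theorem lets us choose $s$ with $\mu(B\cap N_s)>\frac23\mu(N_s)$. For $m\in\omega$ and $\gamma<\alpha$, let
\[
C_{m,\gamma}=\{y\mid\text{every }k<m\text{ with }k<_yn\text{ has rank}\leq\gamma\}.
\]
These sets decrease with $m$ and increase with $\gamma$. Moreover, $B\subseteq\bigcup_{\gamma<\alpha}C_{m,\gamma}$ for each $m$, and the relation ``$C_{m,\gamma}$ wins at $u$'' is $\Delta_1$ over the admissible set $L_\alpha[c]$.

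For each $m$, some $C_{m,\gamma}$ wins at $s$. For measure, this follows from the continuity of $\mu$. For category, every $t\supseteq s$ has an extension at which some $C_{m,\gamma}$ wins. By admissibility one $\gamma$ works for all $t$, and then $C_{m,\gamma}$ wins at $s$.

By admissibility again, one $\gamma<\alpha$ works for all $m$. Then $\bigcap_mC_{m,\gamma}$ wins at $s$, and so it meets $B$. But on this intersection, $n$ has rank at most $\gamma+1<\alpha$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
We can assume that one program $P$ computes $x$ from all $y\in A$. Choose $k\geq1$ such that its halting times are below $\omega_k^{CK,y}$, with $k=1$ for a $wITRM$, and let $\alpha=\omega_k^{CK}$. For $1\leq j\leq k$, we have $\omega_j^{CK}=\omega_1^{CK,c}$, where $c$ is the $(j-1)$st hyperjump of $0$. By Lemma \ref{omega1}, these $k$ ordinals are $y$-admissible for almost all $y$. So for almost all $y\in A$, the program computes each bit of $x$ before time $\alpha$. By Proposition \ref{majority}, $x$ is $\Delta_1$ over $L_\alpha$. Hence $x\in L_\alpha$ by $\Delta_1$-separation, and Fact \ref{factITRM} applies.
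\end{proof}

\section{$\alpha$-Turing machines}

Here the time bound does not depend on the oracle, so the majority vote applies at once. The argument works with and without parameters.

\begin{proof}[Proof of Theorem \ref{main}(4)]
There are countably many programs and finite sets $p\subseteq\alpha$. So some program with some parameters $p$ computes $x$ from a set of oracles which is not small. Since $\alpha$ is countable, this set is the element $b$ of Proposition \ref{majority}. Hence $x$ is $\Delta_1$ over $L_\alpha$ in $p$, and it is $\alpha$-computable with parameters $p$ by Fact \ref{factOTM}.
\end{proof}

\section{Conclusion}

The classical majority vote works for all of these machines. They differ in how long one has to wait for the result. For $\alpha$-Turing machines the bound is given, for register machines it comes from admissibility, and for $ITTM$s it comes from $L_\zeta\prec_{\Sigma_2}L_\Sigma$. For $OTM$s, a single generic oracle provides it.

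Some hypothesis of the last kind is necessary without parameters. Suppose that no real is random over $L$. In the proof of Theorem \ref{inL}, replace ``$y\in L_\beta$'' by ``$y$ belongs to a null $G_\delta$ set coded in $L_\beta$''. Every $y$ satisfies this for some $\beta$, and almost all $y$ do so only for $\beta>\eta$. Hence the halting problem is computable from a set of oracles of measure $1$. Thus the parameter-free statement for measure implies that there are random reals over $L$, which answers a question in \cite[Section 2.2]{CS1}.

\end{document}
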